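\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

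\title[Stationary energy cascades]{Stationary energy cascades for equations of discrete turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stationary states of the damped/driven cubic NLS equation on a torus of large period $L$, in dimension $d\ge2$ and in the limit of discrete turbulence. The results concern exact solutions at strong coupling. For any dissipation and any smooth forcing spectrum we construct $L$-dependent random forces whose energy injection converges to the prescribed one, and whose stationary states carry all the injected energy to infinite wave numbers. More generally, the large-period limits of stationary spectra are exactly the measures which satisfy the momentum balance and the energy inequality. These forces contain a strong long-wave part which injects a vanishing amount of energy. In the presence of large-scale friction no such part is needed, and we obtain a complete dual cascade of energy and wave action. The main tool is a version of Poincar\'e's non-integrability theorem for densities of finite Fisher information.
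\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting}
The theory of wave turbulence (WT) predicts that a weakly nonlinear wave field, when stirred and weakly damped, settles to a stationary state in which energy flows with a constant flux to arbitrarily short waves \cite{ZLF,Naz}. In this paper we construct such states for the equations of discrete turbulence, studied by Kuksin and Maiocchi \cite{KM1,KM2} and by Dymov, Kuksin, Maiocchi and Vl\u adu\c t \cite{DKMV}.

\smallskip
{\it The Zakharov--L'vov model.}
Let $d\ge2$, $\T^d_L=\R^d/L\Z^d$ and $\Z^d_L=L^{-1}\Z^d$. In the slow time $\tau$ the model of \cite{ZL} is the equation
\be\label{NLS}
\dot u+i\nu^{-1}\Delta u-i\rho\big(|u|^2-2\|u\|^2\big)u=-\mathfrak A u+\dot\xi,\qquad u(0)=0,
\ee
on $\T^d_L$. Here $\|u\|^2$ is the mean value of $|u|^2$, and
$$
u=\sum_{s\in\Z^d_L}v_se^{2\pi is\cdot x},\qquad \xi=\sum_{s\in\Z^d_L}b_s\beta_s(\tau)e^{2\pi is\cdot x}.
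$$
The operators $-\Delta$ and $\mathfrak A$ multiply $v_s$ by $|s|^2$ and by $\ga(s)$. The $\beta_s$ are independent complex Wiener processes with $\EE|\beta_s(\tau)|^2=2\tau$, and $b_s\ge0$. About the damping we assume only that
\be\label{gamma}
\ga:\R^d\to[1,\infty)\quad\text{is continuous.}
\ee
The strength of the nonlinearity relative to the dispersion is $\rho\nu$, and relative to the damping it is $\rho$. So $\rho$ plays the role of a Reynolds number.

We identify a force with the measure $\fb=\sum_s b_s^2\de_s$ on $\R^d$. Our Fourier coefficients are $L^{-d/2}$ times those of \cite{DKMV}. The force considered there has $b_s=L^{-d/2}|b(s)|$ with a Schwartz function $b$, so that $\fb\to b(s)^2ds$ as $L\to\infty$.

\subsection{The limit of discrete turbulence}
When $\nu\to0$ only the exact resonances survive. This leads to the {\it effective equation}
\be\label{eff}
\dot a_s+\ga(s)a_s=i\rho\Big({\sum}'a_{s_1}a_{s_2}\bar a_{s_3}-|a_s|^2a_s\Big)+b_s\dot\beta_s,\qquad a(0)=0 .
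\ee
The sum runs over all ordered triples such that $s_1,s_3,s_2,s$ are consecutive vertices of a non-degenerate rectangle. The following result serves only to interpret our theorems in terms of \eqref{NLS}.

\begin{theorem}[{\cite{KM1,HKM}; see \cite[Theorem 1.1]{DKMV}}]\label{t:KM}
Let $\ga(s)=\ga^0(|s|^2)$, where $\ga^0(y)\ge1$ is smooth and increasing, has derivatives of polynomial growth and is comparable to $(1+y)^{r_*}$ with $r_*\ge d/2+1$. Let $b_s$ decay faster than any power of $|s|$. Then \eqref{NLS} and \eqref{eff} are well posed, and $\EE|v_s(\tau)|^2\to\EE|a_s(\tau)|^2$ as $\nu\to0$, for all $s$ and $\tau$.
\end{theorem}

{\it Stationary spectra.}
We call a force {\it closed} if its support $\Lambda$ is finite and, together with any three vertices of a rectangle, contains the fourth. For such a force \eqref{eff} restricts to a non-degenerate diffusion in $\C^\Lambda$. Its law converges as $\tau\to\infty$ to a stationary measure (Lemma~\ref{l:stat}), and we define the {\it stationary spectrum}
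$$
\fn(\fb,\rho)=\sum_s\Big(\lim_{\tau\to\infty}\EE|a_s(\tau)|^2\Big)\de_s .
$$
Under the assumptions of Theorem~\ref{t:KM}, the weight of this measure at $s$ equals $\lim_{\tau\to\infty}\lim_{\nu\to0}\EE|v_s(\tau)|^2$.

The nonlinearity conserves the wave action, the momentum and the energy. Hence $\fn=\fn(\fb,\rho)$ satisfies
\be\label{balance}
\int\phi\,\ga\,d\fn=\int\phi\,d\fb\qquad\text{for}\quad\phi=1,\ s,\ |s|^2 .
\ee
The mean rate at which the nonlinearity carries energy out of the ball $|s|\le K$ is the {\it flux}
\be\label{flux}
\Pi(K)=2\int_{|s|\le K}|s|^2\,(d\fb-\ga\,d\fn).
\ee

\subsection{The main results}
Let $b$ be a Schwartz function. We consider sequences of forces $\fb_j$ such that
\be\label{F}
|s|^m\,\fb_j\rightharpoonup|s|^m\,b(s)^2ds\qquad\text{for every integer } m\ge1 .
\ee
Here $\rightharpoonup$ is the weak convergence of finite measures. In particular, the energy injection converges, and the covariance of $\nabla\xi$ converges with all its derivatives. By vague convergence we mean convergence on continuous functions with compact support in $\R^d$.

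\smallskip
\noindent{\bf Theorem A (Main theorem).}
{\it Let $d\ge2$, assume \eqref{gamma} and let $b$ be a Schwartz function. For a Borel measure $\fn$ on $\R^d\setminus\{0\}$ with $\int|s|\ga\,d\fn<\infty$ the following are equivalent.

{\rm i)} The measure $\fn$ satisfies
\be\label{adm}
\int s\,\ga\,d\fn=\int s\,b^2\,ds,\qquad \int|s|^2\ga\,d\fn\le\int|s|^2b^2\,ds .
\ee

{\rm ii)} There exist periods $L_j\to\infty$, closed forces $\fb_j$ on $\Z^d_{L_j}$ satisfying \eqref{F}, and thresholds $\rho_j^*$, such that for any choice of $\rho_j\ge\rho_j^*$
$$
|s|\,\fn(\fb_j,\rho_j)\to|s|\,\fn\quad\text{vaguely.}
$$}

The gap in the inequality in \eqref{adm} corresponds to energy dissipated at infinite wave numbers. It may be all of the energy.

\begin{corollary}[Anomalous dissipation]\label{c:zero}
For any Schwartz function $b$ there are closed forces $\fb_j$ satisfying \eqref{F}, and thresholds $\rho_j^*$, such that for any $\rho_j\ge\rho_j^*$ the fluxes satisfy
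\be\label{zero}
\Pi_j(K)\to2\int_{|s|\le K}|s|^2b(s)^2\,ds\qquad\forall\,K>0 .
\ee
If $\ga(s)\to\infty$ as $|s|\to\infty$, then the mean energy $\int|s|^2d\fn(\fb_j,\rho_j)$ tends to zero, while the rate of its dissipation tends to $2\int|s|^2b^2ds$.
\end{corollary}

So beyond the support of $b$ the flux is asymptotically constant and equals the whole injection rate. This holds for $\mathfrak A=(1-\Delta)^{r_*}$ with any $r_*\ge0$. Theorem~A also shows that for a non-zero even $b$ every power law $c|s|^{-\sigma}$, $1\le|s|\le K$, with small $c=c(K,\sigma)$, is a limit of stationary spectra. The Kolmogorov--Zakharov exponents occur, but so do all the others. At strong coupling the limiting injection spectrum puts no constraint on the stationary spectrum except \eqref{adm}.

\smallskip
{\it The dual cascade.}
The exponent $m=0$ is missing in \eqref{F} for a reason. Our forces contain a part which concentrates at $s=0$ and injects an unbounded amount of wave action. This part is not needed if the long waves are damped by friction, as is customary in the study of dual cascades. Let $\chi\ge0$ be continuous, equal to $1$ near the origin and to $0$ for $|s|\ge1/2$.

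\smallskip
\noindent{\bf Theorem B.}
{\it Let $d\ge2$, let $\ga$ be a radial function satisfying \eqref{gamma}, and let $b$ be a radial Schwartz function vanishing for $|s|\le1$. Then there exist $L_j,\Gamma_j,\rho_j\to\infty$ and closed forces $\fb_j$ on $\Z^d_{L_j}$, satisfying \eqref{F} for all $m\ge0$, with the following property. The stationary spectra $\fn_j$ of \eqref{eff} with the damping $\ga+\Gamma_j\chi$ satisfy
$$
\fn_j(\R^d)\to0,\qquad(\ga+\Gamma_j\chi)\,\fn_j\rightharpoonup\Big(\int b^2ds\Big)\de_0 .
$$
In particular, the corresponding fluxes satisfy \eqref{zero}.}
\smallskip

Here $\Gamma_j^{-1}$ is the viscosity in units of the friction. In the inviscid limit all the wave action is dissipated at $s=0$, and all the energy at $s=\infty$.

\smallskip
{\it Earlier work.}
Kuksin and Maiocchi \cite{KM1,KM2} proposed to reach the stationary spectra of WT through \eqref{eff} and a subsequent limit $L\to\infty$. In \cite{DKMV} that limit is studied for a second order truncation of the solution, with $\rho$ a small multiple of $L$ if $d\ge3$. Dymov \cite{Dym} treats exact solutions on bounded time intervals for $\rho=L^{1-\al}$, $0<\al\le1/2$. In both works the spectrum stays close to that of the linear equation. Kinetic equations in other regimes are derived in \cite{DH,GH}, and stationary cascades for the kinetic equation itself are constructed in \cite{CDG}.

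Closest to our question are the following works. Hani, Li, Nahmod and Staffilani \cite{HLNS} construct a non-equilibrium steady state for a three-mode reduction of the resonant NLS equation. Bedrossian \cite{Bed} derives flux laws for stationary solutions of the stochastic NLS equation from hypotheses of anomalous dissipation. Huang and Kuksin \cite{HK} prove lower bounds for high Sobolev norms in the strongly nonlinear regime. We know of no earlier proof of a stationary cascade over an unbounded range of scales for \eqref{eff}.

Closed sets of rectangles in general position were introduced by Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, who used them to transfer energy along special orbits of the Hamiltonian equation. For a stationary measure one cannot choose the orbit, and a different dynamical mechanism is needed. As in the work of Bru\`e and De Lellis \cite{BDL} on the Navier--Stokes system, our forces depend on the parameters of the limit.

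\smallskip
{\it What is not proved.}
The forces $\fb_j$ are specially constructed and act on sparse subsets of $\Z^d_{L_j}$. We do not prove a cascade for the force $b_s=L^{-d/2}b(s)$, nor for a fixed force on a fixed torus. Our stationary measure is the one reached from rest, as in \cite{DKMV}, and we make no claim about its stability with respect to modes outside $\Lambda$. The proof gives no bounds for $L_j$ and $\rho_j^*$.

\subsection{Outline of the proof: Fisher information and dense resonances}
The main obstacle to a cascade is the term $-|a_s|^2a_s$ in \eqref{eff}. It detunes the resonances, so the Hamiltonian part may have many invariant tori, and its ergodicity is not available.

We work with two kinds of modes. The {\it passive} modes sit near the points of a finite grid and interact through the rectangles of that grid. The {\it pumps} sit near the origin and have much larger amplitudes. They link the passive modes near each grid point into a ring, and modulate that ring periodically in time. Due to the modulation, each four-wave interaction of passive modes is resonant on a dense family of hypersurfaces in the space of pump actions (Section~\ref{s:ring}).

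The stationary density has Fisher information independent of $\rho$ (Section~\ref{s:fin}). Identities of this kind are classical; see \cite{BBPS,QSY} for their use in small noise limits. So for $\rho=\infty$ the density is a first integral whose square root belongs to $H^1$. Poincar\'e \cite{Poi} showed that dense resonances exclude analytic integrals which depend analytically on the perturbation. In Section~\ref{s:equi} we show that in our situation a uniform $H^1$-bound is enough, since it provides traces on the resonant hypersurfaces. This gives equipartition for the passive modes.

The lengths of the rings are at our disposal and prescribe the density of states. In Section~\ref{s:spec} we choose them so that equipartition produces a given spectrum. Theorem~B is proved in Section~\ref{s:fric} by a simpler mechanism, stimulated decay into strongly damped long waves. The geometric and spectral lemmas are proved in the appendices.

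\section{Finite resonant systems}\label{s:fin}

\subsection{Schemes and their realisations}
A {\it scheme} is a finite set $V$ of vertices with a family of {\it quartets} $(v_1,v_2;v_3,v_4)$. A quartet consists of four distinct vertices, and different quartets are different as sets. With a scheme we associate the Hamiltonian
$$
H=-\frac12\sum_{v\in V}|a_v|^4+4\sum_{\text{quartets}}\operatorname{Re}\,(a_{v_1}a_{v_2}\bar a_{v_3}\bar a_{v_4})
$$
and the system
\be\label{sys}
\dot a_v+\ga_va_v=i\rho\,\frac{\p H}{\p\bar a_v}+b_v\dot\beta_v,\qquad v\in V,
\ee
where always $\ga_v\ge1$ and $b_v>0$.

A {\it realisation} of the scheme is an injective map $v\mapsto s_v\in\Q^d$ such that

a) each quartet is mapped to a rectangle with diagonals $[s_{v_1},s_{v_2}]$, $[s_{v_3},s_{v_4}]$;

b) any three vertices whose images form a right triangle lie in a quartet.

\noindent
Let $L$ be any common denominator of the points $s_v$. Then $\sum b_v^2\de_{s_v}$ is a closed force on $\Z^d_L$, and \eqref{eff} restricts to \eqref{sys} with $\ga_v=\ga(s_v)$. Every closed force arises in this way, and $L$ may be taken as large as we wish.

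\subsection{Stationary measures}
A function $\phi:V\to\R$ is an {\it invariant} if $\phi_{v_1}+\phi_{v_2}=\phi_{v_3}+\phi_{v_4}$ for all quartets. Then $Z_\phi=\sum\phi_v|a_v|^2$ is conserved by the Hamiltonian flow, so
\be\label{Ito}
dZ_\phi=2\sum\phi_v\big(b_v^2-\ga_v|a_v|^2\big)d\tau+d\mathcal N,\qquad d\langle\mathcal N\rangle=4\sum\phi_v^2b_v^2|a_v|^2d\tau,
\ee
where $\mathcal N$ is a martingale. We write $\nabla_v$ for the gradient in $a_v\in\C\simeq\R^2$, and from now on $\|\cdot\|$ is the $L_2$-norm on the phase space.

\begin{lemma}\label{l:stat}
System \eqref{sys} has a unique stationary measure. It has a smooth positive density $g^2$, and the moments of the solution starting at zero converge to its moments. With respect to this measure,

{\rm i)} $\EE Z_\phi^m\le m!\,\big(\sum\phi_vb_v^2\big)^m$ for any invariant $\phi\ge0$ and any $m\in\mathbb N$;

{\rm ii)} $\sum\phi_v\ga_v\EE|a_v|^2=\sum\phi_vb_v^2$ for any invariant $\phi$;

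{\rm iii)} $\sum b_v^2\|\nabla_vg\|^2=\sum\ga_v$.
\end{lemma}

\begin{proof}
By \eqref{Ito} all powers of $Z_1$ are Lyapunov functions. Since the noise is non-degenerate, the first assertions are standard \cite[Chapter 4]{Kha}. Relation ii) is the mean value of \eqref{Ito}. Ito's formula for $Z_\phi^m$ gives $\EE Z_\phi^m\le m\big(\sum\phi_vb_v^2\big)\EE Z_\phi^{m-1}$, which implies i).

The density $f=g^2$ satisfies $\operatorname{div}\big(\frac12\mathcal B^2\nabla f-Xf\big)=0$. Here $\mathcal B=\operatorname{diag}(b_v)$, and the drift $X$ is a polynomial field with $\operatorname{div}X=-2\sum\ga_v$. Let $\ell_n=\max(-n,\min(\ln f,n))$. We test the equation against $\ell_n\zeta(a/R)$, where $\zeta$ is a radially decreasing cut-off, and let $R\to\infty$. The terms with derivatives of $\zeta$ vanish in the limit, because $|X|f\in L_1$ and $\ell_n\nabla f$ is the gradient of a function bounded by $nf$. Also $f\nabla\ell_n=\nabla f_n$, where $f_n=e^{\ell_n}-e^{-n}\in[0,f]$. Hence
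$$
\frac12\int_{|\ln f|<n}\frac{|\mathcal B\nabla f|^2}f=-\int f_n\operatorname{div}X=2\sum\ga_v\int f_n .
$$
Sending $n\to\infty$ we get iii).
\end{proof}

Below $\EE$ denotes expectation with respect to a stationary measure or to a limit of such measures.

\section{The ring scheme}\label{s:ring}

\subsection{Construction}
Let $S$ be the set of points of a lattice $\ell^{-1}\Z^d$, $\ell\in\mathbb N$, in a cube with at least three points on each edge. Let $\mathcal R$ be the set of all rectangles with vertices in $S$. For each $k\in S$ we fix a number $B_k>0$ and an even integer $N_k\ge\max(10,2|\mathcal R|)$.

The {\it ring} $k$ has $N_k$ passive vertices $w_{k,j}$ and $2N_k$ pump vertices $p_{k,j},q_{k,j}$, where $j\in\Z/N_k\Z$. There are two kinds of quartets.

\smallskip
{\it Links:} $(w_{k,j},p_{k,j};w_{k,j+1},q_{k,j})$ for all $k$ and $j$.

{\it Collisions:} for each rectangle in $\mathcal R$ with diagonals $[k_1,k_2]$ and $[k_3,k_4]$, one quartet $(w_{k_1,j_1},w_{k_2,j_2};w_{k_3,j_3},w_{k_4,j_4})$. The indices $j_i$ are even, and are chosen so that different collisions have no common vertices.

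\begin{lemma}\label{l:geom}
For any $\de>0$ the ring scheme has a realisation in which the passive vertices of each ring $k$ lie within distance $\de$ of $k$, and all pumps lie within distance $\de$ of the origin.
\end{lemma}

The lemma is proved in Appendix~\ref{a:geom}. Given a small $\eta>0$, we take such a realisation with $\de=\eta^2$ and set
\be\label{force}
b_v^2=B_k/N_k\ \text{ for passive vertices of ring $k$},\qquad b_v^2=\eta^{-1}\ \text{ for pumps}.
\ee
As $\eta\to0$, the coefficients $\ga_v=\ga(s_v)$ tend to $\ga(k)$ and to $\ga(0)$, respectively.

We denote the passive amplitudes by $w_{k,j}$, and the pump amplitudes by $\eta^{-1/2}p_{k,j}$ and $\eta^{-1/2}q_{k,j}$. In the variables $(p,q,w)$ the noise does not depend on $\eta$, and has intensity one on the pumps. The Hamiltonian part of \eqref{sys} becomes $\rho\eta^{-1}(A_0+\eta A_1)$, where the vector fields $A_0$ and $A_1$ are
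\be\label{A}
\begin{aligned}
A_0:&\quad\dot p=-i|p|^2p,&&\dot q=-i|q|^2q,&&\dot w=i\,\p_{\bar w}H^{link},\\
A_1:&\quad\dot p=i\,\p_{\bar p}H^{link},&&\dot q=i\,\p_{\bar q}H^{link},&&\dot w=i\,\p_{\bar w}H^{pas}.
\end{aligned}
\ee
The first line is understood componentwise, $H^{pas}$ is the part of $H$ which contains only passive modes, and
$$
H^{link}=4\sum_{k,j}\operatorname{Re}\,(w_{k,j}p_{k,j}\bar w_{k,j+1}\bar q_{k,j})=:\langle\mathcal Vw,w\rangle
$$
with a Hermitian matrix $\mathcal V=\mathcal V(p,q)$. We regard vector fields as first order differential operators.

\subsection{The unperturbed dynamics}
Under $A_0$ the rings do not interact. We fix one of them and drop the index $k$. Let $I\in(0,\infty)^{2N}$ and $\theta\in\T^{2N}$ be the squared moduli and the arguments of its pumps. For $l\in\Z$ define the angles $\vartheta_l$ and their frequencies $E_l=A_0\vartheta_l$ by
$$
\vartheta_0=E_0=0,\qquad\vartheta_{l+1}-\vartheta_l=\arg(p_l\bar q_l),\qquad E_{l+1}-E_l=|q_l|^2-|p_l|^2 .
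$$
Then $\vartheta_{l+N}=\vartheta_l+\vartheta_N$ and $E_{l+N}=E_l+\om$, where $\om=\sum_j(|q_j|^2-|p_j|^2)$. Let $\cO_\pm$ be the convex domains $\{I:\pm\om>0\}$.

\begin{lemma}\label{l:Floq}
On each of the domains $\cO_\pm$ there are real-valued analytic functions $\la_\al(I)$ and $u^\al_l(I)$, $1\le\al\le N$, $l\in\Z$, with the following properties.

{\rm i)} The formula
\be\label{wz}
w_j=\sum_{\al=1}^N\ \sum_{l\equiv j\ {\rm mod}\,N}u^\al_l(I)\,e^{i\vartheta_l}z_\al
\ee
defines a unitary change of variables $z=U(I,\theta)w$, smooth in $(I,\theta)$, and $A_0z_\al=i\la_\al z_\al$.

{\rm ii)} None of the functions $u^\al_l$ vanishes identically.

{\rm iii)} If $\sum m_\al\la_\al$ is an affine function of $I$, then $m_1=\dots=m_N$.
\end{lemma}

The lemma is proved in Appendix~\ref{a:Floq}. From now on $I,\theta,z,U,\la$ refer to all rings together, and $\cO$ is a product over the rings of domains $\cO_+$ or $\cO_-$. Such products cover the space of actions up to a null set. We write $z_{k,\al}=\sqrt{J_{k,\al}}\,e^{i\psi_{k,\al}}$. Then $(I,\theta,J,\psi)$ are smooth coordinates on the open set $\Omega=\{I\in\cO,\ J_{k,\al}>0\ \forall k,\al\}$. They preserve the Lebesgue measure up to a constant factor, and
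\be\label{A0}
A_0=-I\cdot\p_\theta+\la(I)\cdot\p_\psi,\qquad M_k:=\sum_j|w_{k,j}|^2=\sum_\al J_{k,\al}.
\ee

The next lemma removes the first order action of the passive modes on the pumps. No small divisors appear.

\begin{lemma}\label{l:corr}
For any smooth real function $x(I)$ there is a real function $Q$ such that
\be\label{corr}
(A_0+\eta A_1)(x+\eta Q)=\eta^2A_1Q .
\ee
It is a sum over the rings $k$ of Hermitian forms in $(z_{k,\al})_\al$, with coefficients smooth in $(I,\theta)$.
\end{lemma}

\begin{proof}
Let $v$ be a pump and $\p=\p/\p\theta_v$. Then $A_1I_v=-\langle(\p\mathcal V)w,w\rangle$. With $\Lambda=\operatorname{diag}(\la)$, the relation $A_0z=i\Lambda z$ means that
$$
-I\cdot\p_\theta U+iU\mathcal V=i\Lambda U .
$$
Applying $\p$ to it, we see that $z'=(\p U)w$ satisfies $A_0z'=i\Lambda z'-iU(\p\mathcal V)w$. So the function $Q_v=i\langle z',z\rangle$ satisfies $A_0Q_v=\langle(\p\mathcal V)w,w\rangle=-A_1I_v$. It is real since $U$ is unitary. As $A_0I=0$, the function $Q=\sum_v(\p x/\p I_v)Q_v$ satisfies \eqref{corr}.
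\end{proof}

\section{Equipartition for the passive modes}\label{s:equi}

Let $g_{\eta,\rho}^2$ be the stationary density in the variables $(p,q,w)$. The indicator function of the set of passive vertices is an invariant, and so is that of each pair $\{p_{k,j},q_{k,j}\}$. Hence, by Lemma~\ref{l:stat}, all moments of these densities are bounded uniformly in $\rho$ and in small $\eta$. By the same lemma
\be\label{Fish}
\sum_{\text{pumps}}\|\nabla_vg_{\eta,\rho}\|^2+\sum_k\frac{B_k}{N_k}\|\nabla_{w_k}g_{\eta,\rho}\|^2=\sum_v\ga_v ,
\ee
where $w_k=(w_{k,j})_j$. So the functions $g_{\eta,\rho}$ are bounded in $H^1$ and form a precompact set in $L_2$.

Take any sequence $\eta_n\to0$, and let $g_n$ be an $L_2$-limit of $g_{\eta_n,\rho}$ along some sequence $\rho\to\infty$. If $g_n\to g$ in $L_2$, we call $f=g^2$ a {\it limiting density}. All moments converge under these limits. Dividing the stationary Kolmogorov equation by $\rho$, we find that $f_n=g_n^2$ satisfies
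\be\label{inv}
\int f_n\,(A_0+\eta_nA_1)\varphi=0\qquad\forall\,\varphi\in C_0^\infty .
\ee

To a rectangle in $\mathcal R$ with diagonals $[k_1,k_2]$, $[k_3,k_4]$ we assign the vector $r=e_{k_1}+e_{k_2}-e_{k_3}-e_{k_4}\in\R^S$.

\begin{theorem}\label{t:equi}
Let $f=g^2$ be a limiting density. Then the law of the vector $M=(M_k)_{k\in S}$ under $f$ has a density of the form
\be\label{micro}
\Phi(M)\prod_{k\in S}M_k^{N_k-1},
\ee
where $\Phi$ is constant in the direction of each of the vectors $r$. Besides,
\be\label{Fish2}
\sum_k\frac{B_k}{N_k}\|\nabla_{w_k}g\|^2\le\sum_k\ga(k)N_k .
\ee
\end{theorem}

\subsection{An identity on a resonant hypersurface}
Fix a domain $\cO$, single out one pump action $t$ and write $I=(t,I')$. Since $g\in H^1_{loc}(\Omega)$, we may assume that for almost every $I'$ the map $t\mapsto g(t,I',\cdot)$ is continuous, with values in $L_{2,loc}$ of the variables $(\theta,J,\psi)$. This defines the trace of $f$ on any graph $t=T(I')$.

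\begin{lemma}\label{l:layer}
Let $x(I)$ be a smooth real function with $x(I^0)=0$ and $\p_tx(I^0)\ne0$, and let $Q$ be as in Lemma~\ref{l:corr}. Let $F\in C_0^\infty(\Omega)$ vanish for $I$ outside a sufficiently small neighbourhood of $I^0$, and let $A_0F=ixF$. Then
\be\label{layer}
\int_{x=0}f\,(A_1F-iQF)\,\frac{dI'\,d\theta\,dJ\,d\psi}{|\p_tx|}=0 .
\ee
\end{lemma}

\begin{proof}
Near $I^0$ we use $x$ as a coordinate instead of $t$. On compact sets the $H^1$-bound gives $\|g_n(x,\cdot)-g_n(x',\cdot)\|\le C|x-x'|^{1/2}$. Since $g_n\to g$ in $L_2$, it follows that
\be\label{trace}
f_n(x_n,\cdot)\to f(0,\cdot)\ \text{ in }L_{1,loc}\qquad\text{whenever }x_n\to0 .
\ee
Take an even $\zeta\in C_0^\infty(\R)$ with $\int\zeta=1$. Write $\eta=\eta_n$ and $y=x/\eta+Q$. By \eqref{corr} we have $(A_0+\eta A_1)y=\eta A_1Q$, and $A_0F=i\eta(y-Q)F$. So relation \eqref{inv} with $\varphi=\eta^{-2}\zeta(y)F$ reads
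$$
\frac1\eta\int f_n\Big[\zeta'(y)FA_1Q+iy\zeta(y)F+\zeta(y)\big(A_1F-iQF\big)\Big]=0 .
$$
We substitute $x=\eta X$. The variable $X$ stays in a bounded interval, so by \eqref{trace} we may pass to the limit. In the limit all factors except the functions of $y=X+Q$ are evaluated at $x=0$. Integration in $X$ removes the first two terms, because $\int\zeta'=\int y\zeta=0$. The third term gives \eqref{layer}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:equi}}

{\it Step 1: harmonics of $f$.}
Passing to the limit in \eqref{inv} we get $A_0f=0$. By \eqref{A0}, the Fourier coefficient of $f$ at $e^{i(\mathbf n\cdot\theta+\mathbf m\cdot\psi)}$ vanishes almost everywhere, unless the analytic function $-\mathbf n\cdot I+\mathbf m\cdot\la(I)$ is identically zero on $\cO$. In the latter case the components of $\mathbf m$ are constant on each ring, by Lemma~\ref{l:Floq}\,iii). Then either $|\mathbf m|_1\ge\min N_k\ge10$, or $\mathbf m=0$ and $\mathbf n=0$. Thus $f$ contains no non-constant harmonics with $|\mathbf m|_1\le8$. By continuity the same holds for its traces.

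\smallskip
{\it Step 2: one resonance.}
Fix a collision $(w_{k_1,j_1},w_{k_2,j_2};w_{k_3,j_3},w_{k_4,j_4})$ and indices $\al_i\in\{1,\dots,N_{k_i}\}$. Let $\sigma=(1,1,-1,-1)$, abbreviate $J_i=J_{k_i,\al_i}$, and set
$$
D=\sum_{i=1}^4\sigma_i\frac{\p}{\p J_i},\qquad R=\sqrt{J_1J_2J_3J_4}\,.
$$
Let $\Psi(J)$ be smooth with compact support in the open orthant. Our aim is to show that the function
$$
G(I)=\int f\,D\Psi\;d\theta\,dJ\,d\psi
$$
vanishes almost everywhere. For $t$ we take the action $|q_{k_1,0}|^2$, and we put $t_2=|q_{k_2,0}|^2$.

Given $m=(m_1,m_2)\in\Z^2$, let $l_i=j_i+m_iN_{k_i}$, where $m_3=m_4=0$. Define
$$
\Theta=\sum_i\sigma_i\big(\vartheta_{k_i,l_i}+\psi_{k_i,\al_i}\big),\qquad
x_m=A_0\Theta=x_0(I)+m_1\om_{k_1}+m_2\om_{k_2},
$$
and $c_m(I)=\prod_iu^{\al_i}_{k_i,l_i}$. We call a zero $I^0\in\cO$ of $x_m$ {\it regular} if $\p_tx_m\ne0$ and $\p_{t_2}x_m\ne0$ there. At a regular zero we apply Lemma~\ref{l:layer} to
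$$
F=\Xi(I)\,\frac{\Psi(J)}R\,e^{i\Theta},
$$
where $\Xi$ is any smooth function supported near $I^0$.

The function $Q$ and the coefficients of $A_1$ are trigonometric polynomials in $\psi$ of degree at most four. So $A_1F-iQF$ has degree at most eight. By Step 1 we may replace it in \eqref{layer} by its mean value over all angles $(\theta,\psi)$.

To compute this mean value, first average over the independent rotations $w_k\mapsto e^{i\kappa_k}w_k$ of the rings. They multiply $F$ by $\exp(i\sum\sigma_i\kappa_{k_i})$. They preserve $Q$ and all of $A_1$ except its collision terms. Different collisions involve different sets of four rings. So only the collision which we have fixed contributes.

That collision acts with frozen pumps. Since $U$ is unitary, it acts by $\dot\psi=\p_Jh$, $\dot J=-\p_\psi h$, where $h$ is its Hamiltonian. By \eqref{wz}, the harmonics $e^{\pm i\Theta}$ enter $h$ through the term $4c_mR\cos\Theta$. Hence we need the mean value of
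$$
4c_m\Xi\,e^{i\Theta}\Big(i\cos\Theta\;(DR)\frac\Psi R+\sin\Theta\;R\,D\frac\Psi R\Big),
$$
which is $2ic_m\Xi\,D\Psi$. As $\Xi$ is arbitrary, \eqref{layer} shows that $c_mG=0$ almost everywhere on the hypersurface $\{x_m=0\}$ near $I^0$.

Each of the four factors of $c_m$ depends on the actions of one ring only. By Lemma~\ref{l:Floq}\,ii) its zeros form a null set of these actions. Near a regular zero the hypersurface can be solved both for $t$ and for $t_2$, so its projection to the actions of any one ring is a submersion. Therefore $c_m\ne0$ almost everywhere on the hypersurface, and $G=0$ almost everywhere on it.

\smallskip
{\it Step 3: all resonances.}
The regular zeros of all the functions $x_m$ are covered by countably many graphs $t=T(I')$. So for almost every $I'$ the function $G(\cdot,I')$ is continuous and vanishes at every regular zero on the line $\{(t,I')\}\cap\cO$.

These zeros are dense in the line. Indeed, take its point $I^0=(t^0,I')$, and let $m_1\to\infty$ with
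$$
m_2/m_1\to c:=-\om_{k_1}(I^0)/\om_{k_2}(I^0)\ne0 .
$$
Then $x_m/m_1\to\om_{k_1}+c\,\om_{k_2}$ in $C^1$ near $I^0$. The limit equals $t-t^0$ on the line, and its derivative in $t_2$ is $c$. So $x_m$ has regular zeros on the line which tend to $I^0$. We conclude that $G=0$ almost everywhere in $\cO$.

\smallskip
{\it Step 4: end of the proof.}
Let $P(J)$ be the density of the law of $J$ under $f$. Integrating $G$ in $I$ and summing over the domains $\cO$, we get $DP=0$ in the open orthant, for every collision and all indices $\al_i$. Every ring takes part in a collision. Subtracting two such equations we see that $(\p/\p J_{k,\al}-\p/\p J_{k,\al'})P=0$ for all $k,\al,\al'$. Since the orthant is convex, $P$ is a function of $M$, constant in the directions $r$. The volume of the simplex $\{\sum_\al J_{k,\al}=M_k\}$ is proportional to $M_k^{N_k-1}$, which gives \eqref{micro}.

For a pump $v$, integration by parts and the Cauchy inequality give $\|\nabla_vg_{\eta,\rho}\|^2\ge1/\EE I_v$. For the two pumps $v,v'$ of a link we have $\ga_v\EE I_v+\ga_{v'}\EE I_{v'}=2$, by Lemma~\ref{l:stat}\,ii). So
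$$
\|\nabla_vg_{\eta,\rho}\|^2+\|\nabla_{v'}g_{\eta,\rho}\|^2\ge\frac4{\EE I_v+\EE I_{v'}}\ge2\min(\ga_v,\ga_{v'})=\ga_v+\ga_{v'}-o(1)
$$
as $\eta\to0$. Now \eqref{Fish2} follows from \eqref{Fish} and the weak lower semicontinuity of the norm.
\qed

\section{Stationary spectra}\label{s:spec}

\subsection{Spectra on a finite grid}
We need the following elementary fact.

\begin{lemma}\label{l:inv}
A function $h:S\to\R$, orthogonal to all the vectors $r$, is a linear combination of $1$, the components of $k$, and $|k|^2$.
\end{lemma}

\begin{proof}
Rectangles with sides parallel to the axes show that the mixed second differences of $h$ vanish. So $h$ is a sum of $d$ functions of one coordinate each. Squares with diagonals parallel to two different axes show that the second differences of these functions all equal the same constant.
\end{proof}

\begin{proposition}\label{p:grid}
Let positive numbers $B_k$ and $n_k$, $k\in S$, satisfy
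\be\label{bal2}
\sum_k\phi(k)\big(B_k-\ga(k)n_k\big)=0\qquad\text{for}\quad\phi=1,\ k,\ |k|^2 .
\ee
Then for any $\eps>0$ the lengths $N_k$ can be chosen so that
$$
\limsup_{\eta\to0}\,\limsup_{\rho\to\infty}\,\max_k|\EE M_k-n_k|\le\eps .
$$
\end{proposition}

\begin{proof}
Take $N_k=2\lceil Nn_k/2\rceil$ with a large $N$, and set $\varkappa=\min_k(1-1/N_k)$. By compactness it suffices to estimate the numbers $\bar M_k=\EE M_k$ for an arbitrary limiting density $g^2$. Let
$$
h_k=(N_k-1)\,\EE M_k^{-1}.
$$
Hardy's inequality in $\R^{2N_k}$ gives $\|\nabla_{w_k}g\|^2\ge(N_k-1)h_k$. So by \eqref{Fish2} the numbers $h_k$ are finite, and
\be\label{hardy}
\varkappa\sum B_kh_k\le\sum\ga(k)N_k .
\ee
By \eqref{micro},
$$
r\cdot h=\int\Phi(M)\;r\cdot\nabla\prod_kM_k^{N_k-1}\,dM=0 .
$$
Indeed, a line with direction $r$ meets the orthant in a bounded segment. On that segment $\Phi$ is constant, and the product vanishes at both its ends.

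By Lemma~\ref{l:inv} and \eqref{bal2} it follows that $\sum B_kh_k=\sum\ga(k)n_kh_k$. Jensen's inequality gives $h_k\ge\varkappa N_k/\bar M_k$. Inserting these two relations in \eqref{hardy}, we obtain
$$
\sum\ga(k)\frac{n_k^2}{\bar M_k}\le\sum\ga(k)n_k+o(1)\qquad\text{as }N\to\infty,
$$
uniformly over limiting densities. By Lemma~\ref{l:stat}\,ii) and \eqref{bal2}, we also have $\sum\ga(k)\bar M_k=\sum B_k=\sum\ga(k)n_k$. Hence
$$
\sum\ga(k)\frac{(n_k-\bar M_k)^2}{\bar M_k}=\sum\ga(k)\frac{n_k^2}{\bar M_k}-\sum\ga(k)n_k\le o(1).
$$
Since $\bar M_k\le\sum B_k$, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem A}
Assume i). We first reduce the problem to a finite grid. Choose measures $\fb'_j$ and $\fd'_j$ with finite supports in $\Q^d$ such that $\fb_j'$ satisfies \eqref{F}, and $|s|^m\fd'_j\rightharpoonup|s|^m\ga\fn$ for $m=1,2$. Let $e\ge0$ be the gap in the inequality in \eqref{adm}, and let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis of $\R^d$. We make four corrections.

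a) Add to $\fd_j'$ atoms of mass $e/(2j^2)$ at the points $\pm j\mathbf e_1$. After that the momenta and the energies of $\fb'_j$ and $\fd'_j$ differ by $o(1)$.

b) Make them exactly equal, by adding to $\fb'_j$ or $\fd'_j$ atoms of mass $o(1)$ at the points $\pm\mathbf e_i$.

c) Make the total masses equal, by adding to one of the measures an atom at the origin.

d) Take a grid $S=S_j$ which contains both supports, and add to both measures the same very small positive mass at each point of $S$.

\noindent
The corrected measures $\fb'_j$ still satisfy \eqref{F}, and $|s|\ga^{-1}\fd_j'\to|s|\fn$ vaguely. The numbers $B_k=\fb'_j(\{k\})$ and $n_k=\fd_j'(\{k\})/\ga(k)$ satisfy \eqref{bal2}.

Fix $j$, take the ring scheme provided by Proposition~\ref{p:grid}, and let $\fb^\eta$ be the closed force \eqref{force}. A pump has weight $O(\eta^{-1})$ in both $\fb^\eta$ and $\fn(\fb^\eta,\rho)$, and it lies in the ball $|s|\le\eta^2$. So after multiplication by $|s|$ the pumps contribute $O(\eta)$ to either measure. The passive vertices of ring $k$ tend to $k$. Hence $|s|^m\fb^\eta\rightharpoonup|s|^m\fb_j'$ for all $m\ge1$ as $\eta\to0$. Moreover, if $\eps$ and then $\eta$ are small enough, the measure $|s|\fn(\fb^\eta,\rho)$ is as close as we wish to $|s|\ga^{-1}\fd'_j$ for all sufficiently large $\rho$. Weak and vague convergence are metrisable, so a diagonal choice of the parameters gives ii).

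Conversely, assume ii) and put $\fn_j=\fn(\fb_j,\rho_j)$. By \eqref{balance} and \eqref{F} we have $\int|s|^2\ga\,d\fn_j\to\int|s|^2b^2ds$. This implies the inequality in \eqref{adm}. It also shows that the measures $|s|\ga\fn_j$ are tight, so they converge weakly to $|s|\ga\fn$. The function $s/|s|$ is bounded and is continuous outside the origin, which carries no mass of the limiting measures. So the momentum balance \eqref{balance} passes to the limit.
\qed

\smallskip
{\it Proof of Corollary~\ref{c:zero}.}
Let $\mathbf P=\int s\,b^2ds$. If $\mathbf P=0$, we apply Theorem~A with $\fn=0$. Otherwise we apply it with $\ga\fn=t^{-1}\de_{t\mathbf P}$, whose energy is $t|\mathbf P|^2$, and take a diagonal sequence with $t\to0$. In both cases $\int_{|s|\le K}|s|^2\ga\,d\fn_j\to0$ for every $K$, which is \eqref{zero}. The last assertion follows from \eqref{balance}, since
$$
\int_{|s|>K}|s|^2d\fn_j\le\Big(\inf_{|s|>K}\ga\Big)^{-1}\int|s|^2d\fb_j .\eqno\qed
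$$

\section{Large-scale friction: proof of Theorem B}\label{s:fric}

\subsection{The tree scheme}
A radial measure is a mixture of uniform measures on the vertices of squares centred at the origin. So $b^2ds$ can be approximated, in the sense of \eqref{F} with all $m\ge0$, by finite sums $\fb'$ of such measures, supported in $\{|s|\ge1\}$. We fix such a $\fb'$ and a depth $\mathcal D\in\mathbb N$. Below, constants $C$ may depend on $\fb'$ and $\mathcal D$.

Consider one square, with mass $B$ at each vertex. We identify its plane with $\C$, so that its vertices are $i^uk$, $u\in\Z/4\Z$. A point $(1+i)^ji^uk$ is the sum of the two orthogonal vectors $(1+i)^{j-1}i^uk$ and $(1+i)^{j-1}i^{u+1}k$. Starting from the four points with $j=\mathcal D$ and splitting repeatedly, we obtain four binary trees.

Each node $x$ of a tree has a level $j$ and a position $k_x$. If $j\ge1$, it has two {\it parents} $x',x''$ of level $j-1$, with $k_{x'}\perp k_{x''}$ and $k_x=k_{x'}+k_{x''}$. We call the nodes of level $0$ {\it sources}, and those of level $\mathcal D$ {\it roots}. By symmetry, $2^{\mathcal D}$ sources are located at each vertex of the square.

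To each source $x$ we attach a set $V_x$ of $N$ vertices. For the other nodes we put $V_x=V_{x'}\times V_{x''}$. For every $v=(v',v'')\in V_x$ we add a new vertex $\hat v$, called a {\it sink}, and the quartet $(v',v'';v,\hat v)$. Doing this for all the squares we get a scheme $V$.

\begin{lemma}\label{l:geom2}
For any $\de>0$ this scheme has a realisation in which each set $V_x$ lies within distance $\de$ of $k_x$, and all sinks lie within distance $\de$ of the origin.
\end{lemma}

The proof is in Appendix~\ref{a:geom}. We take $\de=1/N$. For the vertices of the sources we put $b_v^2=2^{-\mathcal D}B/N$, and for all other vertices $b_v^2=(N|V|)^{-1}$. As $N\to\infty$ this force converges to $\fb'$ with all moments. For large $N$ the friction equals $\Gamma$ on the sinks and vanishes on the other vertices. Finally, we set
$$
\rho^2=\kappa\Gamma,\qquad\kappa=N|V| .
$$

Let $n_v=|a_v|^2$ and $X_x=\sum_{v\in V_x}n_v$. By Lemma~\ref{l:stat}, the moments of $\sum_vn_v$ are bounded uniformly in $N$ and $\Gamma$, and
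\be\label{sinks}
\sum_{\text{sinks}}\EE n_{\hat v}\le C/\Gamma .
\ee
Every vertex other than a sink is a tuple of source vertices. Given a source vertex, the indicator function $\phi$ of the tuples which contain it is an invariant, and $\sum\phi_vb_v^2\le C/N$. There are at most $CN$ such invariants. So by Lemma~\ref{l:stat}\,i) the maximum $n_*$ of $n_v$ over all vertices other than sinks satisfies
\be\label{max}
\EE n_*^2\le C/N .
\ee

\subsection{Stimulated decay}

\begin{lemma}\label{l:decay}
If $\Gamma$ is sufficiently large in terms of $N$, then for the parents $x',x''$ of any node
$$
\EE X_{x'}X_{x''}\le CN^{-1/2}.
$$
\end{lemma}

\begin{proof}
We fix $N$ and let $\Gamma\to\infty$. For a quartet $(u',u'';u,\hat u)$ put
$$
T_u=a_{u'}a_{u''}\bar a_u,\qquad D_u=\frac\p{\p n_u}-\frac\p{\p n_{u'}}-\frac\p{\p n_{u''}} .
$$
Let $\Psi$ be a smooth function of the variables $n_v$, independent of the sinks, with bounded derivatives. Let $\mathcal S$ be the generator of \eqref{sys} with $\rho=0$. By stationarity,
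\be\label{st1}
\EE\,\mathcal S\Psi+4\rho\sum_u\operatorname{Re}\big(i\,\EE\,Y_u\big)=0,\qquad Y_u:=T_u\bar a_{\hat u}D_u\Psi .
\ee
Now apply the full generator to $Y_u$. The friction gives $-\Gamma Y_u$. The quartet term in the equation for $\bar a_{\hat u}$ gives $-2i\rho|T_u|^2D_u\Psi$. All other terms are bounded by $(1+\rho)|a_{\hat u}|$ times a polynomial in $|a|$, independent of $\Gamma$. We take the expectation, multiply it by $\rho/\Gamma$ and use \eqref{sinks}. This gives
$$
\rho\,\EE Y_u=-2i\kappa\,\EE|T_u|^2D_u\Psi+o(1).
$$
So \eqref{st1} becomes
\be\label{st2}
\EE\Big(\mathcal S\Psi+8\kappa\sum_un_{u'}n_{u''}n_u\,D_u\Psi\Big)=o(1)\qquad\text{as }\Gamma\to\infty .
\ee

Let $v=(v',v'')\in V_x$ and $\Psi=\ln(n_v+\eps)$. Put $W_v=\sum n_{\tilde v}n_u$, where the sum runs over the quartets $(v,\tilde v;u,\hat u)$ or $(\tilde v,v;u,\hat u)$. If $x$ is a root, $W_v=0$. Then \eqref{st2} reads
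$$
\EE\Big(\frac{2b_v^2\eps}{(n_v+\eps)^2}+\frac{n_v}{n_v+\eps}\big(8\kappa\,n_{v'}n_{v''}-8\kappa W_v-2\ga_v\big)\Big)=o(1).
$$
This has two consequences:
$$
\EE\,\frac{n_v\,n_{v'}n_{v''}}{n_v+\eps}\le\EE W_v+\frac{\ga_v}{4\kappa}+o(1),\qquad
\EE\Big(\frac\eps{n_v+\eps}\Big)^2\le C_N\,\eps+o(1).
$$
By the second bound and the Cauchy inequality, the factor $n_v/(n_v+\eps)$ in the first one may be replaced by $1$, at the cost $C_N'\sqrt\eps+o(1)$. We sum over $v\in V_x$ and note that $\sum_vW_v\le n_*\sum_un_u$. By \eqref{max},
$$
\EE X_{x'}X_{x''}\le CN^{-1/2}+C|V|/\kappa+C_N''\sqrt\eps+o(1).
$$
It remains to choose $\eps$ small and then $\Gamma$ large.
\end{proof}

\subsection{End of the proof}
Let $N\to\infty$, with $\Gamma\ge N$ as in Lemma~\ref{l:decay}. We show by induction on the level that $\EE X_x^2\to0$ for every node which is not a root.

Let $x',x''$ be the two parents of some node, and let $j$ be their level. Choose chains $x_0',\dots,x_j'=x'$ and $x_0'',\dots,x_j''=x''$ which start at sources, and in which each node is a parent of the next. The function $\phi$, equal to $1$ on the sets $V_{x_i'}$, to $-1$ on the sets $V_{x_i''}$ and to $0$ elsewhere, is an invariant. We have
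$$
Z_\phi=\sum_{i\le j}(X_{x_i'}-X_{x_i''}),\qquad\Big|\sum\phi_vb_v^2\Big|\le\frac1N,\qquad\max_vb_v^2\le\frac CN .
$$
Since $\ga$ is radial and continuous, on the $i$-th level of the tree $\ga_v=\ga_{(i)}+o(1)$, for some constant $\ga_{(i)}\ge1$. So \eqref{Ito} and the stationarity of $Z_\phi^2$ give
$$
\EE\Big(Z_\phi\sum_{i\le j}\ga_{(i)}(X_{x_i'}-X_{x_i''})\Big)\to0 .
$$
By the induction hypothesis, the terms with $i<j$ in both factors tend to zero in mean square. Hence $\EE(X_{x'}-X_{x''})^2\to0$. Together with Lemma~\ref{l:decay} this gives $\EE(X_{x'}^2+X_{x''}^2)\to0$, and the induction is complete.

Now take a chain from a source to a root $x$. The indicator function of the sets attached to its nodes is an invariant. So Lemma~\ref{l:stat}\,ii) gives $\sum_{v\in V_x}\ga_v\EE n_v\le2^{-\mathcal D}B+1/N$. Altogether,
$$
\sum_{v\ \text{not a sink}}\ga_v\EE n_v\le2^{-\mathcal D}\fb'(\R^d)+o(1)\qquad\text{as }N\to\infty .
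$$
By the balance of wave action, the rest of the injected action is dissipated by the sinks, which lie within distance $1/N$ of the origin. By \eqref{sinks} and since $\ga\ge1$, the total mass of the spectrum obeys the same bound as the sum above. A diagonal sequence with $\fb'\to b^2ds$, $\mathcal D\to\infty$ and $N\to\infty$ proves Theorem~B.
\qed

\appendix

\section{Proof of Lemmas \ref{l:geom} and \ref{l:geom2}}\label{a:geom}

We place the vertices in several steps and identify a vertex with its position. A right triangle is {\it forbidden} if its vertices do not lie in a quartet all of whose vertices have been placed.

\subsection{Proof of Lemma~\ref{l:geom}}
We call two consecutive passive vertices of a ring an {\it edge}. At each step we keep the following property.

\smallskip
(G) The placed points are rational and distinct, they form no forbidden triangle, and the line through an edge contains no other placed point.
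\smallskip

{\it Passive vertices.}
For each $k\in S$ take a rational $z_k\perp k$ with $0<|z_k|<\de/2$. Put the even vertices of ring $k$ at $k$, and the odd ones at $k+z_k$. Then every collision is a rectangle. Divide the passive vertices into blocks: the four vertices of a collision form one block, and every other vertex is a block by itself. We translate the blocks by independent small vectors.

If three vertices do not lie in one block, then one of them can be moved independently of the other two. So for generic translations they are distinct, are not collinear and form no right triangle. The ends of an edge lie in different blocks. Hence (G) holds for suitable arbitrarily small rational translations.

For an edge $(u,v)$ let $\Pi_u$ and $\Pi_v$ be the hyperplanes through $u$ and $v$, orthogonal to $v-u$. The link $(u,p;v,q)$ is a rectangle if $q\in\Pi_u\setminus\{u\}$ and $p=q+v-u$. Before the translations we could take $\{p,q\}=\{0,z_k\}$. So, if the translations are small, there is a non-empty open set of $q\in\Pi_u$ with $|p|,|q|<\de$.

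\smallskip
{\it Pumps.}
We add the pairs $(p,q)$ one at a time. Each violation of (G) is an algebraic condition on $q\in\Pi_u$, and rational points are dense in $\Pi_u$. So it suffices to check that no violation occurs identically in $q$. The roles of $(q,u)$ and $(p,v)$ are symmetric.

No earlier quartet contains both $u$ and $v$. So by (G) the only old point on $\Pi_u$ is $u$. Below $x,x'$ denote old points.

1) The point $q$ is not identically equal to $x$. It does not lie identically on the line of an edge, since that line would then coincide with $\Pi_u$, which contains only one old point.

2) A right angle at $q$ in $(x,q,x')$, or at $x$ in $(q,x,p)$, confines $q$ to a sphere. A sphere does not contain $\Pi_u$.

3) If $(q,x,x')$ has a right angle at $x$ for all $q$, then $\Pi_u=x+(x'-x)^\perp$. So $x=u$, and $x'$ lies on the line $uv$. By (G), $x'=v$, and the triangle lies in the link.

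4) If $(x,q,p)$ has a right angle at $q$, then $x\in\Pi_u$. So $x=u$, and again the triangle lies in the link.
\qed

\subsection{Proof of Lemma~\ref{l:geom2}}
Place the vertices of each source $x$ at rational points very close to $k_x$, so that all of them are distinct and form no right triangles. Then add the pairs $(v,\hat v)$ one at a time, level by level. They must be antipodal points of the sphere $\Sigma$ with diameter $[v',v'']$. Since $\Sigma$ has a rational diameter, its rational points are dense.

The sphere with diameter $[k_{x'},k_{x''}]$ contains the antipodal points $0$ and $k_x$. So if $v',v''$ lie within distance $\de'$ of $k_{x'},k_{x''}$, there is a non-empty open set of choices for which $\hat v$ and $v$ lie within distance $C\de'$ of $0$ and $k_x$. There are finitely many levels, so all errors stay below $\de$ if the initial ones are small.

The new points are distinct from the old ones for all but finitely many choices. Since $\Sigma$ is connected, it remains to check that no forbidden triangle occurs identically in $v\in\Sigma$. No earlier quartet contains both $v'$ and $v''$, so they are the only old points on $\Sigma$. Let $y,y'$ denote old points.

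A right angle at $y$ in $(v,y,y')$ confines $v$ to a hyperplane, which does not contain $\Sigma$. If $(y,v,y')$ has a right angle at $v$ identically, then $[y,y']$ is a diameter of $\Sigma$, so $\{y,y'\}=\{v',v''\}$. If $(v,y,\hat v)$ has a right angle at $y$, then $y\in\Sigma$, so $y\in\{v',v''\}$. Finally, if $(y,v,\hat v)$ had a right angle at $v$ identically, it would have one at $\hat v$ as well, which is impossible. The same applies with $v$ and $\hat v$ exchanged.
\qed

\section{Proof of Lemma \ref{l:Floq}}\label{a:Floq}

We use the standard reduction of a Floquet problem to an operator on a lattice; see \cite{Shi}. Let $\mu_l=2|p_lq_l|>0$ and $W_l=e^{-i\vartheta_l}w_l$ for $l\in\Z$, where the indices of $p,q,w$ are taken modulo $N$. By \eqref{A},
$$
A_0w_l=2i\big(p_{l-1}\bar q_{l-1}w_{l-1}+\bar p_lq_lw_{l+1}\big).
$$
So $A_0W=i\cJ W$, where $\cJ=\cJ(I)$ is the Jacobi matrix
$$
(\cJ u)_l=-E_lu_l+\mu_{l-1}u_{l-1}+\mu_lu_{l+1}.
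$$

For $I\in\cO_\pm$ we have $E_l=l\om/N+O(1)$. So $\cJ$ is self-adjoint in $\ell_2(\Z)$, has compact resolvent, and its domain does not depend on $I$. Its eigenvalues are simple, since the Wronskian of two $\ell_2$-solutions is constant and tends to zero. Hence the eigenvalues and the real normalised eigenvectors are locally analytic in $I$ \cite[Chapter VII]{Kato}. Iterating the eigenvalue equation, we see that the eigenvectors and all their derivatives in $I$ decay faster than any power of $l$, locally uniformly in $I$.

\smallskip
{\it Proof of {\rm i)}.}
The shift $u_l\mapsto u_{l-N}$ takes an eigenvector with eigenvalue $\la$ to one with eigenvalue $\la-\om$. Choose one eigenvector $u^\al$ in each orbit of the shift. The map
$$
u\mapsto\hat u,\qquad\hat u_j(\varphi)=\sum_{m\in\Z}u_{j+mN}e^{-im\varphi},\quad0\le j<N,
$$
is a unitary map from $\ell_2(\Z)$ onto $L_2(S^1;\C^N)$. It takes the basis of eigenvectors to the family $\{e^{-im\varphi}\hat u^\al(\varphi)\}$. This family is therefore orthonormal and complete. It follows that for every $\varphi$ the vectors $\hat u^\al(\varphi)$ form an orthonormal basis of $\C^N$. In particular, there are exactly $N$ orbits.

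So the spectrum modulo $\om\Z$ is an $N$-sheeted covering of $\cO_\pm$. Since $\cO_\pm$ is convex, $\la_\al$ and $u^\al$ can be chosen analytic on the whole domain. Put
$$
z_\al=\sum_{l\in\Z}u^\al_lW_l=\sum_{j=0}^{N-1}\hat u^\al_j(\vartheta_N)\,e^{-i\vartheta_j}w_j .
$$
This change of variables is unitary and smooth, and its inverse is \eqref{wz}. Since $A_0I=0$ and $\cJ$ is symmetric, $A_0z_\al=i\la_\al z_\al$.

\smallskip
{\it Proof of {\rm ii)}.}
For any $\mu>0$ there is a point of $\cO_\pm$ at which $E_l=\pm l$ and $\mu_l=\mu$ for all $l$. At that point the eigenvectors are $u_l=\mathrm J_{\pm(l-m)}(2\mu)$, $m\in\Z$, where $\mathrm J_n$ are the Bessel functions. This follows from the recurrence $\mathrm J_{n-1}(2\mu)+\mathrm J_{n+1}(2\mu)=(n/\mu)\mathrm J_n(2\mu)$. These vectors form a basis, because their Fourier transforms are $e^{im\varphi}e^{\pm2i\mu\sin\varphi}$. For all but countably many $\mu$, none of their components vanishes.

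\smallskip
{\it Proof of {\rm iii)}.}
We consider $\cO_+$; for $\cO_-$ one exchanges the roles of $p$ and $q$. When all $|q_l|$ are close to $1$ and all $|p_l|$ are small, $\cJ$ has exactly one eigenvalue near each $-E_l$, and no others. These eigenvalues are continuous up to the boundary $p_l=0$. After renumbering, and modulo the linear functions $\om\Z$, we may assume that $\la_\al$ is the eigenvalue near $-E_\al$.

Fix $1\le j<N$ and let $p_l\to0$ for all $l\not\equiv j$. Then $\la_\al=-E_\al$ for $\al\ne j,j+1$, while
$$
\la_j,\ \la_{j+1}=-\frac{E_j+E_{j+1}}2\pm\frac12\sqrt{|p_j|^4+14|p_j|^2|q_j|^2+|q_j|^4}\,.
$$
The square root is not an affine function of $(|p_j|^2,|q_j|^2)$ on any open set. So if $\sum m_\al\la_\al$ is affine, then $m_j=m_{j+1}$.
\qed

\end{document}
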